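\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage[plainpages=false]{hyperref}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar\partial}

\begin{document}
\title[K\"ahler-Ricci solitons with rational vector field]
{K\"ahler-Ricci solitons with rational soliton vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 32Q20, 14M27; Secondary: 14J45, 11J81}
\keywords{K\"ahler-Ricci soliton, spherical variety, weighted barycenter, transcendence.}

\begin{abstract}
Let $X$ be a Fano manifold with a K\"ahler-Ricci soliton which is not Einstein. Its soliton vector field solves a transcendental equation, and one may ask whether it is always transcendental. We show that it is not, by constructing a Fano manifold of dimension $277$ whose soliton vector field is $22/3$ times the generator of a $\mathbb C^*$-action. We also prove that transcendence does hold if the minimum locus of the soliton potential has nef normal bundle. For $\mathbb Q$-Fano varieties we show that it holds in dimension two and fails in dimension three.
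\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be an $n$-dimensional Fano manifold. A K\"ahler form $\omega\in2\pi c_1(X)$ is a \emph{K\"ahler-Ricci soliton} if
\begin{align}\label{krs}
{\rm Ric}(\omega)=\omega+\ddbar f
\end{align}
for a real function $f$ such that the $(1,0)$-vector field $\xi$ defined by $\iota_\xi\omega=\sqrt{-1}\bar\partial f$ is holomorphic. The \emph{soliton vector field} $\xi$ is tangent to an effective action of a torus $T\cong(\mathbb C^*)^r$. In terms of the integral generators of $T$,
$$\xi=\sum_{A=1}^r\xi_A\,\zeta_A\frac{\partial}{\partial\zeta_A},\qquad \xi_A\in\mathbb R.$$
We call $\xi$ \emph{rational} (\emph{algebraic}, resp.) if all the $\xi_A$ are rational (algebraic, resp.), and \emph{transcendental} if it is not algebraic. By Tian-Zhu \cite{TZ}, $\xi$ is unique up to automorphisms, so these are properties of $X$. Moreover, $\xi$ is determined by the equation
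\begin{align}\label{bar-eq}
\int_\Delta\lambda\,e^{\langle\lambda,\xi\rangle}\,{\rm DH}(d\lambda)=0,
\end{align}
where $\Delta$ and ${\rm DH}$ are the moment polytope and the Duistermaat-Heckman measure of the canonical action of $T$ on $-K_X$. If $T$ is a maximal torus of automorphisms, \eqref{bar-eq} defines $\xi$ for every $\mathbb Q$-Fano variety with klt singularities, whether or not it admits a soliton.

For other canonical metrics the arithmetic of the associated vector field is known. The extremal vector field of a Fano manifold is rational by Futaki-Mabuchi \cite{FM}, and the Reeb field of a Sasaki-Einstein manifold is algebraic by Martelli-Sparks-Yau \cite{MSY}. The non-compact shrinking solitons of Feldman-Ilmanen-Knopf \cite{FIK} also have algebraic vector fields. In contrast, for the compact solitons of Koiso \cite{Koiso}, Cao \cite{Cao} and Wang-Zhu \cite{WZ}, equation \eqref{bar-eq} relates $\xi$ to its exponentials. For instance, on the blow-up of $\mathbb P^2$ at a point it reads
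$$(3\xi^2-4\xi+2)e^{2\xi}=2-\xi^2,\qquad\xi\neq0,$$
so $\xi$ is transcendental by Lindemann's theorem. A related question, on the arithmetic of the weighted volume, was asked by Odaka \cite[Question 2]{Odaka}.

It is thus natural to ask: \emph{is the soliton vector field of a non-Einstein K\"ahler-Ricci soliton on a Fano manifold always transcendental?} We have not seen this recorded as a formal conjecture, and we know of no earlier answer. Our main result is that the answer is negative.

\begin{thm}\label{main}
There is a Fano manifold $X$ of dimension $277$ with an effective $\mathbb C^*$-action, generated by $\zeta\partial/\partial\zeta$, which admits a K\"ahler-Ricci soliton with soliton vector field
$$\xi=\frac{22}3\,\zeta\frac\partial{\partial\zeta}.$$
Consequently, non-Einstein K\"ahler-Ricci solitons with rational soliton vector field exist on Fano manifolds of every dimension $n\geq277$.
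\end{thm}

The manifold $X$ is an explicit $\mathbb P^1$-bundle, given in \eqref{X-def} below. On the other hand, a mild positivity assumption forces transcendence:

\begin{thm}\label{nef-thm}
Let $\omega$ be a non-Einstein solution of \eqref{krs} on a Fano manifold, and let $F$ be the submanifold on which $f$ attains its minimum. If the normal bundle of $F$ is nef, in particular if $F$ is a point, then $\xi$ is transcendental.
\end{thm}

When singularities are allowed, we can determine the first dimension in which transcendence fails:

\begin{thm}\label{sing-thm}
The soliton vector field of a klt del Pezzo surface is zero or transcendental. There is a Gorenstein toric Fano threefold which admits a K\"ahler-Ricci soliton with non-zero integral soliton vector field.
\end{thm}

\begin{rem}
We do not know the least dimension of a smooth example.
\end{rem}

To prove Theorem \ref{main}, we arrange that the integrand in \eqref{bar-eq} is the derivative of a function vanishing at both ends of the moment interval. Most factors of the required density come from K\"ahler-Einstein factors in the base of the bundle, as in \cite{Koiso}. One simple linear factor is supplied by the family of hyperplane sections of a quadric. This family is not homogeneous, so \eqref{krs} does not reduce to an ordinary differential equation. It is however spherical, and we solve a weighted soliton equation on a $\mathbb P^1$-bundle over it by the criterion of Li-Li-Wang \cite{LLW} and Han-Li \cite{HL}.

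The sections are arranged as follows. Section 2 states this criterion. In Section 3 we compute the combinatorial data of a spherical Fano manifold $Z$. In Section 4 we locate its weighted barycenter, and in Section 5 we prove Theorem \ref{main}. Theorems \ref{nef-thm} and \ref{sing-thm} are proved in Section 6. The Appendix contains two elementary estimates.

\section{Weighted solitons on spherical varieties}

Let $Z$ be a Fano manifold with an action of a torus $T$, and let $g$ be a smooth positive function on the moment polytope of the canonical action on $-K_Z$. Let $\omega\in2\pi c_1(Z)$ be a K\"ahler form which is invariant under the compact torus, and let $\mathbf m$ be its moment map onto this polytope. Then $\omega$ is a \emph{$g$-soliton} if
\begin{align}\label{g-sol}
{\rm Ric}(\omega)=\omega+\ddbar\log g(\mathbf m).
\end{align}

Suppose that $Z$ is spherical under a connected reductive group $G$, that is, a Borel subgroup $B$ has an open orbit. Assume that $T$ is central in $G$. We use the following data.
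\begin{itemize}
\item The moment polytope $\Delta_+$ is the closure of the set of all $\lambda/k$, where $\lambda$ is a highest weight of ${\rm H}^0(Z,-kK_Z)$. By restricting weights to $T$, we regard $g$ as a function on $\Delta_+$.
\item The polynomial $\pi(\lambda)=\prod_\alpha\langle\alpha,\lambda\rangle$ and the weight $\kappa_P=\sum_\alpha\alpha$ are formed over the positive roots $\alpha$ which are not orthogonal to $\Delta_+$.
\item A $G$-invariant valuation $v$ of $\mathbb C(Z)$ defines a linear function $v(\chi):=v(f_\chi)$ on the weights $\chi$ of $B$-semiinvariant rational functions $f_\chi$. These linear functions form the valuation cone $\mathcal V$. In the real span of these weights, set
$$(-\mathcal V)^\vee=\{\chi\,|\,v(\chi)\leq0\text{ for all }v\in\mathcal V\}.$$
\end{itemize}

The following is \cite[Theorem 1.3 and Remark 1.4]{LLW}. It extends the criterion of Delcroix \cite{Del}, and its existence statement rests on \cite{HL}.

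\begin{thm}\label{criterion}
The manifold $Z$ admits a $g$-soliton if and only if
$$\mathbf b_g:=\frac{\int_{\Delta_+}\lambda\,g(\lambda)\pi(\lambda)\,d\lambda}{\int_{\Delta_+}g(\lambda)\pi(\lambda)\,d\lambda}\in\kappa_P+{\rm RelInt}(-\mathcal V)^\vee.$$
\end{thm}

We only apply this to a log-concave weight on a smooth variety. In this case the $g$-soliton is smooth by the regularity theory in \cite{HL}.

\section{A spherical Fano manifold of rank three}

Equip $\mathbb C^{15}$ with a basis $e_{-7},\dots,e_7$ and the bilinear form $(e_i,e_j)=\delta_{i,-j}$. Write $x_i=(x,e_i)$ and $q(x)=(x,x)$. Set
$$Y=\{([x],[y])\in\mathbb P^{14}\times\mathbb P^{14}\,|\,q(x)=0,\ (x,y)=0\}.$$
This is a $\mathbb P^{13}$-bundle over the quadric $Q^{13}$, so it is smooth of dimension $26$. Denote the two hyperplane classes by $H_1,H_2$. By adjunction,
$$-K_Y=12H_1+14H_2.$$
Since $Y$ has class $H_1+H_2$ in $Q^{13}\times\mathbb P^{14}$, for any real $a$ we have
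\begin{align}\label{vol-Y}
(aH_1+14H_2)^{26}&=2\binom{26}{12}a^{12}14^{14}+2\binom{26}{13}a^{13}14^{13}\notag\\
&=2\binom{26}{13}14^{13}\cdot a^{12}(a+13).
\end{align}

Let $Z\to Y$ be the $\mathbb P^1$-bundle which compactifies the total space of $H_1^{-1}$, and let $\zeta$ be a linear coordinate on the fibres. Since $-K_Y\pm H_1$ are ample, $Z$ is a Fano manifold of dimension $27$. The group $G={\rm SO}_{15}(\mathbb C)\times T$ acts on $Z$, where $T=\mathbb C^*$ scales the fibres. Multiplication by $\zeta^j(\zeta\partial/\partial\zeta)^k$ gives
\begin{align}\label{sections}
{\rm H}^0(Z,-kK_Z)=\bigoplus_{j=-k}^k{\rm H}^0(Y,-kK_Y+jH_1).
\end{align}
We identify the characters of $T$ with $\mathbb Z$ so that the $j$-th summand has weight $j$. The moment polytope of $T$ is then $[-1,1]$, and we denote its coordinate by $s$.

\subsection{The moment polytope}
Choose the Borel subgroup of ${\rm SO}_{15}(\mathbb C)$ which preserves the isotropic flag $\langle e_1\rangle\subset\dots\subset\langle e_1,\dots,e_7\rangle$. Let $U$ be its unipotent radical, and let $\varepsilon_i$ be the weight of $e_i$. Sections of $aH_1+bH_2$ are regular functions of bidegree $(a,b)$ on the bi-cone
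$$\hat Y=\{(x,y)\,|\,x\neq0,\ y\neq0,\ q(x)=0,\ x\perp y\}.$$
On $\hat Y$ we have four $U$-invariant functions:
$$\begin{array}{c|cccc}
\text{function}&x_1&y_1&\delta:=x_1y_2-x_2y_1&q(y)\\ \hline
\text{bidegree}&(1,0)&(0,1)&(1,1)&(0,2)\\
\text{weight}&\varepsilon_1&\varepsilon_1&\varepsilon_1+\varepsilon_2&0
\end{array}$$

\begin{lem}\label{polytope}
The manifold $Z$ is $G$-spherical. Write a weight as $(\lambda_1\varepsilon_1+\lambda_2\varepsilon_2,s)$. Then
$$\Delta_+=\{(\lambda_1,\lambda_2,s)\,|\,-1\leq s\leq1,\ (\lambda_1,\lambda_2)\in\Omega_{12+s}\},$$
where
\begin{align}\label{Omega}
\Omega_a=\{(\lambda_1,\lambda_2)\,|\,0\leq\lambda_2\leq a\leq\lambda_1,\ \lambda_1+\lambda_2\leq a+14\}.
\end{align}
Moreover, $\kappa_P=(13,11,0)$ and, up to a positive constant,
\begin{align}\label{pi}
\pi(\lambda)=(\lambda_1^2-\lambda_2^2)\lambda_1^{11}\lambda_2^{11}.
\end{align}
\end{lem}

\begin{proof}
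Take a point of $\hat Y$ with $x_1\delta\neq0$. Using the unipotent radical of the stabilizer of $\langle e_1\rangle$, we move $x$ to $x_1e_{-1}$. Then $y=y_1e_{-1}+y'$, where $y'\in\langle e_1,e_{-1}\rangle^\perp$ and $(y',e_2)=\delta/x_1\neq0$. Using the unipotent radical of the stabilizer of $\langle e_2\rangle$ in ${\rm SO}_{13}(\mathbb C)$, we move $y'$ into $\langle e_2,e_{-2}\rangle$. Hence the $U$-orbit of the point contains
$$x=x_1e_{-1},\qquad y=y_1e_{-1}+\frac{\delta}{x_1}e_{-2}+\frac{x_1q(y)}{2\delta}e_2.$$
It follows that every $U$-invariant regular function on $\hat Y$ lies in
$$\mathbb C[x_1^{\pm1},y_1,\delta^{\pm1},q(y)].$$
The four columns (bidegree, weight) of the table are linearly independent. Therefore the Borel subgroup has an open orbit on $Y$, and $Z$ is $G$-spherical. For the same reason, a bihomogeneous highest weight vector is a multiple of a Laurent monomial in the four functions.

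At the point $(e_{-2},e_{-1}+e_1)$ only $x_1$ vanishes among these functions, and at $(e_{-1},e_{-1}+e_0)$ only $\delta$ does. So a regular monomial has no negative exponent. The highest weight vectors of bidegree $(a,b)$ are thus the multiples of
$$x_1^{a-i}\,y_1^{b-i-2l}\,\delta^{i}\,q(y)^l,\qquad 0\leq i\leq a,\quad l\geq0,\quad i+2l\leq b,$$
with weights $(\lambda_1,\lambda_2)=(a+b-i-2l,i)$. Together with \eqref{sections}, this gives $\Delta_+$.

The positive roots which are not orthogonal to $\Delta_+$ are $\varepsilon_1\pm\varepsilon_2$, together with $\varepsilon_i$ and $\varepsilon_i\pm\varepsilon_j$ for $i=1,2$ and $3\leq j\leq7$. Their sum is $13\varepsilon_1+11\varepsilon_2$, and their product is \eqref{pi}.
\end{proof}

By Weyl's dimension formula, $\int_{\Omega_a}\pi$ is a constant multiple of the volume of $aH_1+14H_2$. Hence \eqref{vol-Y} gives a constant $C>0$ such that
\begin{align}\label{slice}
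\int_{\Omega_{12+s}}\pi\,d\lambda_1d\lambda_2=C(12+s)^{12}(25+s),\qquad -1\leq s\leq1.
\end{align}

\subsection{The valuation cone}
One inclusion will be enough.

\begin{lem}\label{cone}
The relative interior of $(-\mathcal V)^\vee$ contains
$$\{(\chi_1,\chi_2,0)\,|\,\chi_1>0,\ \chi_1+\chi_2>0\}.$$
\end{lem}

\begin{proof}
The divisors $\{\zeta=0\}$ and $\{\zeta=\infty\}$ are $G$-stable, and they define the linear functions $\pm s$. Hence $(-\mathcal V)^\vee$ lies in the plane $\{s=0\}$.

Let $v$ be a $G$-invariant valuation and $h\neq0$ a bihomogeneous function on $\hat Y$. By invariance of $v$, the map $\gamma\mapsto v((\gamma h)/h)$ is a homomorphism from ${\rm SO}_{15}(\mathbb C)$ to $\mathbb R$. It is zero because this group is perfect. Thus $v(h'/h)\geq0$ for every $h'$ in the module generated by $h$.

Applying this to $x_1$ and $y_1$, we get $v(\delta/(x_1y_1))\geq0$. Next, on $\hat Y$ we have
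$$x_1^2q(y)=q(x_1y-y_1x).$$
The coordinates of $x_1y-y_1x$ are $2\times2$ minors of the pair $x,y$. They lie in the module generated by $\delta$, since $\wedge^2\mathbb C^{15}$ is irreducible. Hence $v(x_1^2q(y)/\delta^2)\geq0$.

These two rational functions have weights $-(\varepsilon_1-\varepsilon_2)$ and $-2\varepsilon_2$. So $(-\mathcal V)^\vee$ contains $(1,-1,0)$ and $(0,2,0)$. The set in the statement is the interior, in the plane $\{s=0\}$, of the cone which they generate.
\end{proof}

\section{The weighted barycenter}

On $[-1,1]$ consider the smooth, positive, log-concave weight
\begin{align}\label{weight}
g(s)=(4-s^2)(12+s)^{19}(23-s)^{229}e^{22s/3}.
\end{align}
The rationality in Theorem \ref{main} comes from the following identity.

\begin{lem}\label{exact}
We have
$$\int_{-1}^1s\,g(s)(12+s)^{12}(25+s)\,ds=0.$$
\end{lem}

\begin{proof}
Set
$$\Phi(s)=(1-s^2)(12+s)^{32}(23-s)^{230}e^{22s/3}.$$
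Since $\frac{22}3=\frac{230}{23}-\frac{32}{12}$, we have
$$\frac{\Phi'(s)}{\Phi(s)}=-s\left(\frac2{1-s^2}+\frac{8}{3(12+s)}+\frac{10}{23-s}\right).$$
Multiplying the bracket by $(1-s^2)(12+s)(23-s)$ gives
\begin{align*}
2(276+11s-s^2)+\frac13(1-s^2)(544+22s)&=\frac{22}3(100+4s-25s^2-s^3)\\
&=\frac{22}3(4-s^2)(25+s).
\end{align*}
Hence
$$\Phi'(s)=-\frac{22}3\,s\,g(s)(12+s)^{12}(25+s),$$
and the Lemma follows from $\Phi(\pm1)=0$.
\end{proof}

\begin{prop}\label{Z-soliton}
The manifold $Z$ admits a $g$-soliton for the weight \eqref{weight}.
\end{prop}

\begin{proof}
Write $\mathbf b_g=(b_1,b_2,b_3)$. By \eqref{slice} and Lemma \ref{exact}, $b_3=0$.

For $-1\leq s\leq1$, the number $a=12+s$ lies in $[11,13]$. By Lemmas \ref{est1} and \ref{est2} in the Appendix, the $\pi$-weighted mean of $\lambda_1$ over $\Omega_{12+s}$ is greater than $13+s$, and that of $\lambda_1+\lambda_2$ is greater than $24+s$. The weight $g$ is constant on each of these slices. Averaging over $s$ and using $b_3=0$, we get
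$$b_1>13,\qquad b_1+b_2>24.$$
Since $\kappa_P=(13,11,0)$, Lemma \ref{cone} shows that $\mathbf b_g-\kappa_P\in{\rm RelInt}(-\mathcal V)^\vee$. Now apply Theorem \ref{criterion}.
\end{proof}

\section{Construction of the soliton}

Let $M\subset\mathbb P^{20}$ be the Fermat hypersurface of degree $9$. It has dimension $19$, and $-K_M=\mathcal O_M(12)$. Every Fano Fermat hypersurface admits a K\"ahler-Einstein metric (cf. \cite{Tian,AGP}). Set
$$S=S_1\times S_2\times S_3\times S_4=\mathbb P^1\times\mathbb P^1\times M\times\mathbb P^{229}$$
and
$$N=\mathcal O(1)\boxtimes\mathcal O(-1)\boxtimes\mathcal O_M(1)\boxtimes\mathcal O(-10).$$
Let $\omega_j\in2\pi c_1(S_j)$ be K\"ahler-Einstein, and put $n_j=\dim S_j$. Then $N$ has a Hermitian metric with curvature $\sum_jp_j\omega_j$, where
$$(p_1,\dots,p_4)=\left(\frac12,-\frac12,\frac1{12},-\frac1{23}\right),\qquad(n_1,\dots,n_4)=(1,1,19,229).$$
By \eqref{weight}, there is a constant $C>0$ with
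\begin{align}\label{weight2}
g(s)=Ce^{22s/3}\prod_{j=1}^4(1+p_js)^{n_j}.
\end{align}
We define
\begin{align}\label{X-def}
X\longrightarrow Y\times S
\end{align}
to be the $\mathbb P^1$-bundle which compactifies the total space of $(H_1\boxtimes N)^{-1}$. It is a fibre bundle over $S$ with fibre $Z$, and its dimension is $27+250=277$.

The passage from a weighted soliton on the fibre to a soliton on the total space is a known form of the Calabi ansatz (cf. \cite{PS,AJL}). We give the computation in order to fix the normalization of the vector field.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step-1. A volume form on $X$.} Let $\omega$ be the $g$-soliton of Proposition \ref{Z-soliton}. Take local coordinates $w$ on $Y$ and put $t=\log|\zeta|^2$. By $S^1$-invariance we can write
$$g(\mathbf m)\,\omega^{27}=e^{-\phi(w,t)}\left|dw\wedge\frac{d\zeta}\zeta\right|^2.$$
Equation \eqref{g-sol} says that $\omega=\ddbar\phi$. Hence $\partial\phi/\partial t$ is a moment map. As the volume form is smooth and positive on $Z$, this derivative tends to $\pm1$ when $t\to\pm\infty$. So $\mathbf m=\partial\phi/\partial t$.

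Over an open set of $S$ on which $N$ is trivialized, $X$ is a product with $Z$. Let $e^{-h(z)}$ be the metric of $N$ in this trivialization, so that $\ddbar h=\sum_jp_j\omega_j$. Let $\Theta$ be the map to $Z$ given by
$$\Theta(z,w,\zeta)=(w,e^{h(z)/2}\zeta).$$
It is smooth, also along $\zeta=0,\infty$, and biholomorphic on each fibre. A change of trivialization changes $\Theta$ by the action of an $S^1$-valued function of $z$. Therefore
$$\mathbf m_X=\mathbf m\circ\Theta,\qquad d\mu=\Theta^*\big(g(\mathbf m)\omega^{27}\big)\wedge\omega_1^{n_1}\wedge\dots\wedge\omega_4^{n_4}$$
are a smooth function and a smooth positive volume form on all of $X$.

\emph{Step-2. The soliton equation.} Let $\omega_X\in2\pi c_1(X)$ be the Ricci form of $d\mu$. Where $\zeta\neq0,\infty$, it is given by
\begin{align}\label{omegaX}
\omega_X=\sum_j\omega_j+\ddbar\,\phi(w,t+h(z)).
\end{align}
Fix $z_0\in S$, and choose the trivialization so that $h(z_0)=0$ and $dh(z_0)=0$. Along the fibre over $z_0$, \eqref{omegaX} becomes
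$$\omega_X=\omega+\sum_j(1+p_j\mathbf m_X)\,\omega_j.$$
By continuity this holds on the whole fibre. Since $|\mathbf m_X|\leq1$ and $|p_j|<1$, the form $\omega_X$ is K\"ahler. In particular $X$ is Fano. Taking the top power and using \eqref{weight2}, we get
$$\omega_X^{277}=C'e^{-22\mathbf m_X/3}\,d\mu$$
for a constant $C'>0$ which does not depend on $z_0$. Hence
$${\rm Ric}(\omega_X)=\omega_X+\ddbar\left(\frac{22}3\mathbf m_X\right).$$
Finally, \eqref{omegaX} gives $\iota_{\zeta\partial/\partial\zeta}\,\omega_X=\sqrt{-1}\bar\partial\mathbf m_X$. Thus $\omega_X$ solves \eqref{krs} with $\xi=\frac{22}3\zeta\partial/\partial\zeta$. It is not Einstein, because $\mathbf m_X$ is not constant.

For $n>277$, take the product with the K\"ahler-Einstein manifold $\mathbb P^{n-277}$.
\end{proof}

\section{Transcendence of the soliton vector field}

\subsection{A necessary condition for algebraicity}
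Let $X$ be an $n$-dimensional klt $\mathbb Q$-Fano variety with $\xi\neq0$. Denote by $\theta(t)dt$ the push-forward of ${\rm DH}$ under $t=-\langle\lambda,\xi\rangle$, and by $[t_-,t_+]$ its support. By \eqref{bar-eq},
\begin{align}\label{one-dim}
\int t\,\theta(t)e^{-t}dt=0.
\end{align}
In particular $t_-<0<t_+$. The density of ${\rm DH}$ is piecewise polynomial with rational coefficients, on a rational polyhedral subdivision of $\Delta$ (cf. \cite{BP}). So there are break points $t_-=t_0<\dots<t_k=t_+$ and polynomials $P_j$ of degree at most $n-1$ such that, away from the break points,
$$\theta(t)=\sum_{t_j<t}P_j(t).$$

\begin{lem}\label{LW}
If $\xi$ is algebraic, then for every $j$,
$$q_j:=\int_0^{\infty}(t_j+u)P_j(t_j+u)e^{-u}du=0.$$
\end{lem}

\begin{proof}
The $t_j$ and the coefficients of the $P_j$ are algebraic, hence so are the $q_j$. Equation \eqref{one-dim} reads $\sum_jq_je^{-t_j}=0$. By the Lindemann-Weierstrass theorem \cite[Theorem 1.4]{Baker}, exponentials of distinct algebraic numbers are linearly independent over $\overline{\mathbb Q}$.
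\end{proof}

\begin{proof}[Proof of Theorem \ref{nef-thm}]
Up to a constant, $t=-f$. So $F$ is the fixed component at the level $t_+$. Let $d$ be its dimension and $c=n-d$. Denote by $w_1,\dots,w_c>0$ the absolute values of the weights of $\xi$ on the normal bundle, and by $\nu_1,\dots,\nu_c$ the corresponding Chern roots. Define numbers $a_l$ by
$$\int_F\frac{e^{c_1(X)}}{\prod_i(\tau w_i-\nu_i)}=\sum_{l=0}^da_l\tau^{-c-l}.$$
Then $a_0>0$. Each $a_l$ is a positive combination of intersection numbers of powers of $c_1(X)$ with complete symmetric polynomials in the Chern roots of the weight subbundles. These subbundles are nef, so $a_l\geq0$.

By the Duistermaat-Heckman formula \cite{DH}, for small $u>0$ we have, up to a positive constant,
$$\theta(t_+-u)=\sum_{l=0}^d(-1)^la_l\frac{u^{c-1+l}}{(c-1+l)!}.$$
On the last interval $\theta=-P_k$. Replacing $u$ by $-u$ in this polynomial identity, we get
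$$P_k(t_++u)=(-1)^c\sum_{l=0}^da_l\frac{u^{c-1+l}}{(c-1+l)!}.$$
This has a constant non-zero sign for $u>0$. As $t_+>0$, it follows that $q_k\neq0$. By Lemma \ref{LW}, $\xi$ is transcendental.
\end{proof}

\subsection{$\mathbb Q$-Fano varieties of low dimension}

\begin{proof}[Proof of Theorem \ref{sing-thm}]
\emph{Step-1. Surfaces.} Suppose that $n=2$ and that $\xi\neq0$ is algebraic. The function $\theta$ is piecewise linear. By the Brunn-Minkowski inequality for the Okounkov body (cf. \cite{Ok}), it is concave and positive on $(t_-,t_+)$. Denote by $\theta_\pm$ and $\sigma_\pm$ its one-sided values and slopes at $t_\pm$. If $P_j(t_j+u)=\alpha+\beta u$, then $q_j=\alpha(t_j+1)+\beta(t_j+2)$. So Lemma \ref{LW} shows that the slope of $\theta$ can change only at $t=-2$, and that
\begin{align}\label{ends}
\theta_\pm(t_\pm+1)+\sigma_\pm(t_\pm+2)=0.
\end{align}
If $t_-<-2$, then \eqref{ends} gives
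$$\theta(-2)=\theta_--\sigma_-(t_-+2)=\theta_-(t_-+2)\leq0,$$
which is impossible. Hence $\theta$ is linear on its support. Since $t_+>0$, \eqref{ends} forces $\theta_+>0$ and $\sigma_+<0$. Thus $\theta$ is a positive multiple of $p-t$ for some $p>t_+$. By \eqref{ends} again, $t_-$ and $t_+$ are the roots of $t^2+(2-p)t+(2-p)$. Therefore
\begin{align}\label{sum}
t_-+t_+=-t_-t_+>0.
\end{align}

On the other hand, $t_+$ and $-t_-$ are the log discrepancies of the two valuations induced by $\pm\xi$, because the action on $-K_X$ is the canonical one. If one of these valuations were centred at a point, then the mass of $\theta$ within distance $u$ of the corresponding end would be $O(u^2)$. This contradicts $\theta_\pm>0$. So both are multiples of orders of vanishing along curves on $X$. The log discrepancy of such a valuation is the positive generator of its value group. The two value groups coincide, since both consist of the values of $\xi$ on the characters of $T$. Thus $t_+=-t_-$, which contradicts \eqref{sum}.

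\emph{Step-2. A threefold.} Consider
$$\Delta=\{(y,z,s)\in\mathbb R^3\,|\,|y|\leq1,\ |z|\leq1,\ |y+z|-1\leq s\leq1\}.$$
Its vertices are $(\pm1,\pm1,1)$, $(1,-1,-1)$ and $(-1,1,-1)$, and all its facets have lattice distance one from the origin. So $\Delta$ is the moment polytope of a Gorenstein toric Fano threefold. The slice at height $s$ is centrally symmetric and has area $(1+s)(3-s)$. Since
$$\frac d{ds}\left((1-s)(1+s)^2e^{-s}\right)=-s(1+s)(3-s)e^{-s},$$
equation \eqref{bar-eq} holds with $\xi=(0,0,-1)$. By Berman-Berndtsson \cite{BB}, every toric $\mathbb Q$-Fano variety admits a K\"ahler-Ricci soliton with the vector field determined by \eqref{bar-eq}.
\end{proof}

\section{Appendix: Two estimates on $\Omega_a$}

Fix $a\in[11,13]$. For a function $h$ on the polygon $\Omega_a$ of \eqref{Omega}, denote by $\mathbb E_a[h]$ its mean with respect to $\pi\,d\lambda_1d\lambda_2$, where $\pi$ is given by \eqref{pi}.

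\begin{lem}\label{est1}
$\mathbb E_a[\lambda_1]>a+1$.
\end{lem}

\begin{proof}
Put $\rho=a+14-\lambda_1$ and $\lambda_2=\rho u$. Then $\Omega_a$ is given by $0\leq\rho\leq14$, $0\leq u\leq1$ and $\rho u\leq a$. The density of $\rho$ is proportional to $\rho^{12}\psi(\rho)$, where
$$\psi(\rho)=(a+14-\rho)^{11}\int_0^{\min\{1,a/\rho\}}u^{11}\left((a+14-\rho)^2-\rho^2u^2\right)du.$$
The integrand is non-negative, and $\psi$ is strictly decreasing. Hence $\mathbb E_a[\rho]$ is smaller than the mean of $\rho$ for the measure $\rho^{12}d\rho$ on $[0,14]$, which is $13$.
\end{proof}

\begin{lem}\label{est2}
$\mathbb E_a[\lambda_1+\lambda_2]>a+12$.
\end{lem}

\begin{proof}
Put $\ell=a+14-\lambda_1-\lambda_2\geq0$. We have to show that $\mathbb E_a[\ell]<2$. Set
$$I=\int_{\Omega_a}\pi\,d\lambda_1d\lambda_2,\qquad I_1=\int_0^a\pi(14+u,a-u)\,du,\qquad I_2=\int_a^{14}\pi(\lambda_1,a)\,d\lambda_1.$$
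The function $\pi$ is a product of linear functions which are non-negative on $\Omega_a$. By Pr\'ekopa's theorem, $\ell$ has a log-concave probability density on $[0,\infty)$, whose value at $0$ is $I_1/I$. The probability that $\ell\geq r$ is then a log-concave function of $r$, so it is at most $e^{-rI_1/I}$. Integrating in $r$, we get
\begin{align}\label{mean}
\mathbb E_a[\ell]\leq I/I_1.
\end{align}

As $\pi$ is homogeneous of degree $24$, the vector field $\pi\cdot(\lambda_1,\lambda_2)$ has divergence $26\pi$. Its outward flux is $(a+14)I_1$ through the edge $\ell=0$ and $aI_2$ through the edge $\lambda_2=a$. The flux through the other two edges is non-positive. Hence
\begin{align}\label{flux}
26I\leq(a+14)I_1+aI_2.
\end{align}
For $0\leq u\leq a$ and $a\leq\lambda_1\leq14$, \eqref{pi} gives
$$\pi(14+u,a-u)\geq\left(1-\frac ua\right)^{11}\pi(14,a),\qquad\pi(\lambda_1,a)\leq\left(\frac{\lambda_1}{14}\right)^{11}\pi(14,a).$$
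Thus $I_1\geq\frac a{12}\pi(14,a)$ and $I_2\leq\frac{14}{12}\pi(14,a)$, so that $aI_2\leq14I_1$. With \eqref{mean} and \eqref{flux}, we conclude that
$$\mathbb E_a[\ell]\leq\frac{a+28}{26}\leq\frac{41}{26}<2.$$
\end{proof}

\end{document}
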